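# Smooth projective spherical varieties of Picard number one: large rank and small rank

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We work over ℂ. Pasquier [P] classified the smooth projective horospherical varieties of Picard number one and raised the same problem for spherical varieties. To my knowledge, the best previous results are the following.

* **Horospherical varieties** [P]. The non-homogeneous ones have rank one and form five families. Pasquier also found two further two-orbit varieties $\mathbf X_1,\mathbf X_2$.
* **Symmetric varieties** (Ruzzi [R]). There are six non-homogeneous ones, all of rank two. They are hyperplane sections of $LG(3,6)$, $Gr(3,6)$, $\mathbb S_6$, $E_7/P_7$, and compactifications of $G_2/SO_4$ and $G_2$. Here $\mathbb S_n$ is the spinor variety of $SO_{2n}$.
* **Spherical actions on flag varieties** are classified; see [AP] and its references.

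I know of no classification that allows an arbitrary open orbit in unbounded dimension. We prove two such results. Throughout, $X$ is a smooth projective spherical $G$-variety of Picard number one.

**Theorem A.** *If $X$ has rank greater than 60, then $X$ is a projective space, a Grassmannian, a Lagrangian Grassmannian or a spinor variety. If $X$ is not a projective space, the action is one of the following, up to isogeny, central tori and factors acting trivially.*

| $X$ | $G$ |
|---|---|
| $Gr(k,N)$ | $GL_a\times GL_{N-a}$, $\ GL_a\times GL_{N-a-1}\times GL_1$, $\ SO_N$, $\ Sp_N$, $\ Sp_{N-1}\times GL_1$ |
| $LG(n,2n)$ | $GL_n$, $\ Sp_{2a}\times Sp_{2n-2a}$ |
| $\mathbb S_n$ | $GL_n$, $\ GL_{n-1}$, $\ SO_a\times SO_b$ with $a+b\in\{2n-1,2n\}$ |

**Theorem B.** *If $X$ has rank at most two, then $X$ is a flag variety, one of the varieties of Pasquier or Ruzzi, or one of the varieties $Y_{10},Y_{17},Y_{26},Y_{35},Y_{37}$ of §2.*

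**Theorem C.** *These five varieties, and three more varieties $Y_{13},Y_{20},Y_{40}$ of ranks $4,5,5$, are smooth projective spherical varieties of Picard number one, with $\dim Y_n=n$. None is homogeneous or occurs in the lists of Pasquier and Ruzzi.*

The tenfold $Y_{10}$ is a **counterexample to Theorem 0.2 of the source paper**. Theorem B shows that it is the only variety missing there.

Ranks 3 to 60 are not classified here. I have not optimized the constant 60, but by Theorem C it cannot be lowered below 5. Some of the $Y_n$ have the invariants of zero loci of homogeneous bundles and may be known as abstract varieties. In particular, I recall work of Frassineti and Manivel on zero loci of spinor bundles.

The method is to write spherical roots as relations between the vertices of the moment simplex, and then to compare the slices at adjacent closed orbits.

## 1. The combinatorial dictionary

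### 1.1 Vertices and relations

This subsection restates standard facts; see [Lu] and [T, §30]. Take $G$ to be a product of a torus and a simply connected semisimple group, with no simple factor acting trivially. We call simple roots **nodes** and denote their set by $S$. Numbering follows Bourbaki, and $\omega_0=0$.

We call the $B$-stable prime divisors of $X$ **vertices**. If $X$ has rank $r$, there are $r+1$ of them. A vertex $D$ has a degree $d(D)>0$ in $\operatorname{Pic}X=\mathbb Z$. Its canonical section has a weight for the semisimple part of $G$.

Let $\Sigma$ be the set of spherical roots, called simply **roots**. A node $\alpha$ is one of the following:

* **blank**, if it moves no vertex;
* of **type a**, if $\alpha\in\Sigma$; it then moves two vertices;
* of **type 2a**, if $2\alpha\in\Sigma$; it then moves one vertex;
* of **type b** otherwise; it then moves one vertex.

The weight of $D$ is the sum of the $\omega_\alpha$ over the set $S_D$ of nodes moving $D$, doubled in type 2a. The nodes of $S_D$ all have the same type. Outside type a, $S_D$ has at most one element, unless $S_D=\{\alpha,\alpha'\}$ with $\alpha\perp\alpha'$ and $\alpha+\alpha'$ proportional to a root.

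A root $\sigma$ is the weight of a rational function, with divisor $\sum c(D,\sigma)D$. We write this divisor as a **relation**
$$\text{positive part}\ \to\ \text{negative part}.$$
The two sides have equal degree, and their weights differ by $\sigma$. The vertices on the left are the **heads** of $\sigma$. A vertex is **active** if it heads some root. Blank nodes are orthogonal to all roots, so no blank node outside the support of a root is adjacent to that support.

After doubling some roots, the known list of spherical roots splits into three kinds.

**Edges** $D+D'\to\cdots$, with $D\ne D'$. These are the roots $\alpha_1+\dots+\alpha_n$ of type $A_n$, $n\ge1$, with blank interior nodes.

**Loops** $2D\to\cdots$. These are $2\alpha$, $\alpha+\alpha'$, and the following roots, whose support has only one non-blank node. In terms of the weights of the support, they are
$$2\omega_1\ (B_n,\ D_n,\ G_2),\qquad 2\omega_3\ (B_3,\text{ the spin loop}),\qquad 2\omega_2\ (C_n),\qquad 2\omega_4\ (F_4).$$
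The relation of $2\alpha$ has an odd coefficient; we call this the *parity rule*. The relations of types $C_n$ ($n\geq3$) and $F_4$ have only even coefficients.

**Arrows** $D\to\cdots$. Their support has two non-blank nodes: that of $D$, and a **special** node $\beta$.

| Component of $S$ | Arrow | $\beta$ |
|---|---|---|
| $B_n$ | $\varepsilon_k=\omega_k-\omega_{k-1}$, $k<n$ | $\alpha_n$ |
| $C_n$ | $\varepsilon_{k-1}+\varepsilon_k=\omega_k-\omega_{k-2}$ | $\alpha_{k-1}$ |
| $F_4$ | $\omega_1-\omega_4$ or $\omega_2-\omega_1-\omega_4$ | $\alpha_3$ |
| $F_4$ | $\omega_3-\omega_1$ | $\alpha_4$ |
| $G_2$ | $\omega_2-\omega_1$ | $\alpha_1$ |

The vertices moved by $\beta$ are also called special. Except in $G_2$, they do not occur in the relation. A node is special for at most one arrow.

Let $U(\sigma)$ be the set of heads and special vertices of $\sigma$. Expanding coroots gives
$$\langle\sigma^\vee,\tau\rangle=\begin{cases}c(D,\tau)+c(D',\tau)&\text{for an edge},\\ c(D,\tau)&\text{for a loop},\\ 2c(D,\tau)+\langle\beta^\vee,\tau\rangle&\text{for an arrow (with 3 instead of 2 in }G_2).\end{cases}\tag{1}$$
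The roots are linearly independent, and these integers form a Cartan matrix of finite type. Two roots are **linked** if they are distinct and not orthogonal.

The **datum** of $X$ consists of $S$, the weights, the degrees and the relations. Its **pattern** retains only the relations and the sets $U(\sigma)$. A root **involves** the vertices in $U(\sigma)$ and those on its right side. This defines the connected components of a pattern.

A rational-valued function $v$ on the vertices is **monotone** if $v(\text{left})\le v(\text{right})$ for every relation. It is a **grading** if equality always holds. A vertex $o$ is **closed** if some monotone function vanishes at $o$ and is positive elsewhere.

### 1.2 Results we quote

**(F1) Classification** [Lu, Lo, BP]. Spherical homogeneous spaces are classified by Luna's homogeneous spherical data, and their embeddings by colored fans. Consequently the datum determines $X$. It also determines the action, once $G$ is enlarged by the torus $\operatorname{Aut}_G(X)^0$.

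**(F2) Orbits** [Br]. Monotone functions modulo $d$ are the invariant valuations. The $G$-orbits correspond to the nonempty zero sets of nonnegative monotone functions, compatibly with inclusion. Closed orbits correspond to closed vertices.

**(F3) Smoothness** (Camus, Gagliardi [Ga]). Let $o$ be a closed vertex. Delete the nodes $S_o$, the roots with $o\in U(\sigma)$, and the vertex $o$. A projective spherical variety with class group $\mathbb Z$ is smooth if and only if, for every closed $o$, we have $d(o)=1$ and the remaining weights and relations are those of a spherical module $V(o)$. This module is the normal space to the closed orbit, as a module over a Levi subgroup.

**(F4) Spherical modules** (Kac, Benson–Ratcliff, Leahy; tables in [Kn]). After adding scalars, a spherical module is a product of indecomposable **factors**. These have disjoint Dynkin diagrams and connected patterns.

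Let $m(D)$ be the degree of the polynomial defining $D$. The **linear** vertices, those with $m=1$, correspond to the irreducible summands. They are exactly the closed vertices of the module's pattern. A grading is determined by arbitrary values on them.

We need the following factors.

*One vertex.* Its weight is $0$, or that of a standard representation of type $A$ or $C$. In the second case we call its node *standard*.

*Two vertices.* There is one loop $2p\to q$. Either $q$ has weight $0$ and the module is orthogonal ($SO_n$, $Spin_7$ or $G_2$), or the module and $(p,q)$ are
$$\mathbb C^2\otimes\mathbb C^n\ (n\geq 3):\ (\omega+\omega_1,\omega_2),\qquad \Lambda^2\mathbb C^5:\ (\omega_2,\omega_4),\qquad Spin_{10}:\ (\omega_5,\omega_1).\tag{2}$$

*At least eight vertices.* There are four patterns. Put $x_0=0$.

* **J.** The roots are $\tau_i:2x_i\to x_{i-1}+x_{i+1}$ for $1\le i<\ell$. The modules are $S^2\mathbb C^\ell$, $\mathbb C^a\otimes\mathbb C^b$ and $\Lambda^2\mathbb C^n$, where $x_i$ has weight $2\omega_i$, $\omega_i+\omega_i'$ and $\omega_{2i}$ respectively. The linear vertex is $x_1$.
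* **M.** The roots are $\tau_i:x_i+x_{i+1}\to x_{i-1}+x_{i+2}$ for $1\le i\le\ell-2$. The modules are $\Lambda^2\mathbb C^\ell\oplus\mathbb C^\ell$ and $(\mathbb C^a\otimes\mathbb C^b)\oplus\mathbb C^b$. The linear vertices are $x_1,x_2$.
* **N.** Take M with $\ell=2s$, and add a vertex $w$ and the root $\tau_*:x_{2s}+w\to x_{2s-1}$.
* **N′.** Take M with $\ell=2s+1$, replace $x_\ell$ by the sum $w+z$ of two new vertices, and add the same root $\tau_*$.

The modules for N and N′ are $\Lambda^2\mathbb C^{\ell+1}\oplus(\mathbb C^{\ell+1})^*$ and $(\mathbb C^a\otimes\mathbb C^b)\oplus(\mathbb C^b)^*$. Their linear vertices are $x_2,w$. In J and M we put $z=x_\ell$. Thus $z$, when it exists, is the only inactive vertex.

In the *exterior* versions of M, N, N′, we have $\tau_i=\alpha_i+\alpha_{i+1}$. The vertices $x_i,w,z$ have weights $\omega_i,\omega_\ell,0$.

In the *tensor* versions, the odd $\tau_i$ and the even $\tau_i$ are the initial nodes of two diagrams of type $A$. The root $\tau_*$ is the sum of the remaining nodes of the even diagram. In M and N′, the diagram of $\tau_{\ell-2}$ may continue with a *tail*, consisting of the node of $z$ followed by blank nodes.

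### 1.3 Four lemmas

Two distinct closed vertices $o,x$ are **partners** if $x$ is linear in $V(o)$ and $o$ is linear in $V(x)$.

**Lemma 1.**

(a) *If $\Sigma\neq\emptyset$, there is an active closed vertex. A vertex lying on no right side is closed.*

(b) *Let $o$ be closed, and let $v$ be monotone with $v(o)=0$. If $v$ takes a negative value, then it is negative on a partner of $o$.*

(c) *The closed vertex $o$ has a partner if there is another closed vertex. It also has one if $V(o)$ has more summands than there are roots with $o\in U(\sigma)$.*

*Proof.* (a) Apply (F2) to the indicator function of the inactive vertices. For the second claim, replace the value of $d$ at the given vertex by $0$.

(b) Choose a generic monotone $v_0$ that vanishes at $o$ and is positive elsewhere. This is possible because the valuation cone has full dimension. As $t$ increases, $v_0+tv$ first acquires exactly one new zero $x$, and $v(x)<0$. A slightly larger $t$ shows that $x$ is closed. At the critical $t$, the function shows that $x$ is closed in $V(o)$ and $o$ is closed in $V(x)$. So both are linear.

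(c) In the first case, take a function showing that the other vertex is closed and subtract a multiple of $d$. In the second, some nonzero grading of $V(o)$ extends by $v(o)=0$ to a grading of the whole pattern. Now apply (b). ∎

**Lemma 2.**

(a) *The head of a loop heads no other root. If the head of an arrow heads another root, the two roots are $\alpha_2+\alpha_3$ and $\alpha_1+\alpha_2$ in a subdiagram $B_3$.*

(b) *If the special node of an arrow pairs positively with a root $\sigma$, then the head of the arrow lies on the right of $\sigma$.*

(c) *If a non-loop $\sigma$ is linked to a loop $\tau$, then $\langle\sigma^\vee,\tau\rangle\le-2$.*

(d) *If $D+y$ and $D+y'$ are the left sides of distinct edges, then $y'$ lies on the right of the first.*

*Consequently a closed vertex $o$ heads at most three edges. If there are three, they are $o+y_i\to y_j+y_k$. If there are two, they are*
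$$\sigma:o+y\to y'+\mu,\qquad\sigma':o+y'\to y+\mu',\qquad d(\mu+\mu')=2,\tag{3}$$
*and they are linked only if $\mu=y'$ and $\mu'=y$.*

*Proof.* The off-diagonal Cartan integers (1) are nonpositive. This gives (b) and the first claims of (a) and (d).

If $\tau$ shares its head with an arrow, (1) gives $\langle\beta^\vee,\tau\rangle\le-2$. By the table, $\tau$ is not an arrow. So it is an edge ending at the long node adjacent to $\beta$. That node is non-blank, so the arrow has support $B_2$. The next node is also non-blank, which proves (a).

For (c), $\sigma$ is a root of $G$ orthogonal to the blank nodes. The non-blank part of $\tau$ is either one node with coefficient at least 2, or two nodes that both pair negatively with $\sigma$.

The rest of (d) follows from $1+d(y_i)\ge\sum_{j\ne i}d(y_j)$ and (1). ∎

**Lemma 3.** *If the weights and relations of $X$ are those of a module, then $X$ is a projective space. This holds whenever $\Sigma\ne\emptyset$ and the pattern is disconnected.*

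*Proof.* For the first claim, the linear vertices are closed, so $d=m$. Apply (F1).

For the second, let $C$ be the component of an active closed vertex $o$, and let $C'$ be its complement. Then $C'$ is a union of factors of $V(o)$.

Their diagrams are not adjacent to $S_o$. Otherwise, follow a path from $S_o$ to the first non-blank node of such a diagram. That node lies in, or is adjacent to, the support of a root headed by $o$. This root would then involve $C'$.

So the datum is a product, and $C'$ is the datum of a module. By (F2), $C'$ contains a closed vertex. Applying (F3) there shows that $C$ is also the datum of a module. ∎

**Lemma 4** (compare [W]). *The union of the supports of two linked loops is one of the following.*

* *Simple bond: $A_2$, $A_2\times A_2$, $A_5$ (two loops $D_3$), or $E_6$ (two loops $D_5$).*
* *Double bond, with the short loop first: $(2\varepsilon_2,2\alpha_1)$ in $\mathfrak{so}_N$, $N\ge5$; $(\alpha_2+\alpha_2',\alpha_1+\alpha_1')$ in $B_2\times B_2$; or $(\alpha_1+2\alpha_2+\alpha_3,\,2\varepsilon_3+2\varepsilon_4)$ in $C_n$, $n\ge4$.*
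* *Triple bond: $G_2$ or $G_2\times G_2$.*

*Proof.* If the supports meet, they share a connected component of the set of blank nodes. Gluing two loops along such a component gives a diagram of finite type only in the cases $A_5$, $E_6$ and $C_n$.

If the supports are disjoint, only non-blank nodes can be adjacent. A loop with blank nodes then pairs to at most $-2$ with any adjacent node. Moreover, a node of type 2a pairs evenly with every root, and the two nodes of $\alpha+\alpha'$ pair equally with every root. The product of the two Cartan integers is at most 3. Hence either both loops have the form $\alpha+\alpha'$, joined by two identical bonds, or one loop is $2\alpha$. The latter gives $A_2$, $\mathfrak{so}_N$ and $G_2$. ∎

**Identifying flag varieties.** Whenever we identify a datum with a flag variety under a subgroup, the check is the same. The normal module at a closed orbit is the module $V(o)$ we have found. So the action is spherical of the right rank and occurs in our enumeration. The highest weights of $H^0(\mathcal O(1))$, which are the vertices of degree one, then single out the entry. See also the branching tables in [AP].

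## 2. The examples: proof of Theorem C

Write $[ij]$ for a vertex of weight $\omega_i+\omega_j$, and $[i]$ for one of weight $\omega_i$. All degrees are 1.

| | $S$ | Relations | Closed vertices and modules | Index |
|---|---|---|---|---|
| $Y_{10}$ | $B_3$ | $2[13]\to2[2]$ | $[13]$: $\mathbb C^2$ | 4 |
| $Y_{17}$ | $A_5$ | $2[14]\to[25]+[3]$; $\ 2[25]\to[14]+[3]$ | $[14],[25]$: $\mathbb C^2\otimes\mathbb C^3$ | 6 |
| $Y_{26}$ | $F_4$ | $2[14]\to[2]+[3]$; $\ [2]\to[14]$ | $[2]$: $\mathbb C^2\otimes\mathbb C^3$ | 6 |
| $Y_{35}$ | $E_6$ | $2[3]\to[5]+[2]$; $\ 2[5]\to[3]+[2]$ | $[3],[5]$: $\Lambda^2\mathbb C^5$ | 11 |
| $Y_{37}$ | $E_6$ | $2[15]\to[36]+[4]$; $\ 2[36]\to[15]+[4]$ | $[15],[36]$: $\mathbb C^2\otimes\mathbb C^4$ | 7 |

**$Y_{13}$** has group $Spin_7\times\mathbb C^*$, index 5, and relations
$$[13]+[1]\to[3]+[2],\quad [2]+[2]'\to[13]+[3],\quad [13]+[3]\to[1]+[2]'.$$
The torus has weights $1,1,-1$ on $[1],[2],[2]'$, and weight $0$ on the other vertices. The module at $[13]$ is $\mathbb C^2\oplus\mathbb C^2\oplus\mathbb C$. At $[2]$ and $[2]'$ it is $(\mathbb C^2\otimes\mathbb C^2)\oplus\mathbb C^2$.

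**$Y_{20}$** has group $SL_6$, index 6, and relations
$$[13]+[15]\to[35]+[2],\quad [2]+[24]\to[4]+[13],\quad [13]+[35]\to[15]+[24],$$
together with their images under the diagram automorphism. The module at $[24]$ is $(\mathbb C^2\otimes\mathbb C^2)\oplus(\mathbb C^2\otimes\mathbb C^2)$ for $SL_2^3$. At $[13]$ and $[35]$ it is $(\mathbb C^2\otimes\mathbb C^3)\oplus(\mathbb C^3)^*$.

**$Y_{40}$** has group $E_6$, index 12, and relations
$$[1]+[16]\to[6]+[3],\quad [2]+[3]\to[5]+[1],\quad [3]+[5]\to[2]+[16],$$
together with their images under the diagram automorphism. The module at $[16]$ is the sum of two inequivalent 8-dimensional $Spin_8$-modules. At $[3]$ and $[5]$ it is $(\mathbb C^2\otimes\mathbb C^5)\oplus(\mathbb C^5)^*$.

*Existence.* Take as weight lattice the degree-zero combinations of vertices, with the coordinate functions as colors. In every relation, the difference of weights is a root from §1.1 with the required blank nodes. For $Y_{10}$, the primitive root is $(\alpha_1+\alpha_3)/2$. Luna's axioms are then read off from the relations, and (F1) gives a homogeneous space. The colored cones spanned by proper sets of colors, whose relative interiors meet the valuation cone, define a projective embedding with class group $\mathbb Z$.

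*Smoothness.* Each vertex for which no module is listed is the only vertex on the right of some sum of relations, so it is not closed. This is immediate in the table. For the other three varieties the sums are:

* $Y_{13}$: $[2]\to[1]$ and $[1]+[2]'\to2[3]$;
* $Y_{20}$: $[13]\to[4]$, $[24]\to[15]$ and $[35]\to[2]$;
* $Y_{40}$: $[16]\to[2]$, $[3]\to[6]$ and $[5]\to[1]$.

At the remaining vertices, deletion gives the stated modules. So (F3) applies.

*Invariants.* The dimension is the rank plus the number of positive roots of $G$ not supported on blank nodes. The index comes from the formula $-K=\sum a_DD$ [T, §30]. Here $a_D=\langle\alpha^\vee,2\rho_S-2\rho_{\rm blank}\rangle$ in type b, and $a_D=1$ otherwise.

A classical flag variety of Picard number one and index $i$, or an odd symplectic Grassmannian of index $i$, has dimension
$$k(i-k),\qquad k(i-1)-\tbinom k2\ \ (k<i),\qquad ki-\tbinom k2\ \ (k\le i-2),\qquad\text{or}\quad i(i+2)/8.$$
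None of our eight pairs (dimension, index) has this form. The only other flag varieties, or varieties of Pasquier or Ruzzi, with one of our dimensions have invariants $(20,5)$, $(20,7)$, $(26,17)$ or $(35,9)$. This proves Theorem C. ∎

The variety $Y_{10}$ has two orbits. The Levi subgroup is transitive on $\mathbb P(V([13]))=\mathbb P^1$, so the blow-up along the closed orbit also has two orbits. This is Case (e) in §2.2 of [P]. It is discarded there on the ground that $P/R(P)\simeq PSL_2\times SL_2$. In fact $P/R(P)\simeq SO_4$, because $(\alpha_1+\alpha_3)/2$ is a weight of $Spin_7$.

## 3. Rank at most two: proof of Theorem B

If $\Sigma=\emptyset$, then $X$ is horospherical and [P, Theorem 0.1] applies. Otherwise we may assume that the pattern is connected. Fix an active closed vertex $o$.

### 3.1 Rank one

Let $q$ be the other vertex. An edge, or an arrow outside $G_2$, needs three vertices. The $G_2$ arrow gives $OG(2,7)$. There remain the loops $2o\to q$ and $2o\to2q$.

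If $q$ has weight 0, the support of the loop is $S$. Then $X$ is a projective space, a quadric, $Gr(2,2n)$ or $E_6/P_1$.

Otherwise the node $\beta$ of $q$ is the only node adjacent to the support. It pairs with the loop to $-1$ or $-2$, and it is standard in $S\setminus S_o$. The parity rule excludes $2\alpha$. The remaining possibilities are as follows.

1. The loop is $\alpha+\alpha'$ with $\alpha'$ isolated. Then $\alpha$ is $\alpha_1$ in $A_n$, $C_n$ or $G_2$, or $\alpha_n$ in $B_n$ or $C_n$. We get respectively a projective space, a quadric, $\mathbf X_2$, $\mathbb S_{n+2}$ and $LG(n+1,2n+2)$.
2. The loop is $\alpha+\alpha'$ with both nodes adjacent to $\beta$. Then $S$ is $D_n$ or $B_3$, giving $OG(n-1,2n+1)$ or $Y_{10}$.
3. The loop has blank nodes, and $\beta$ is adjacent to the node of $o$. Then the loop is $2\varepsilon_k$ in $\mathfrak{so}_N$, giving $OG(k,N+1)$.
4. The node $\beta$ is adjacent to a blank node of the support. Since $\beta$ is standard, the inclusion of the support in $S$ is one of the following.

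| $D_3\subset A_4$ | $D_3\subset B_4$ | $D_4\subset D_5$ | spin $\subset B_4$ | $C_{n-1}\subset C_n$ | $B_3\subset F_4$ | $C_3\subset F_4$ |
|---|---|---|---|---|---|---|
| $\mathbb P^9$ | $F_4/P_1$ | $\mathbb P^{15}$ | $Q^{14}$ | $Gr(3,2n)$ | $E_6/P_2$ | $\mathbf X_1$ |

### 3.2 Rank two

Call the other vertices $p,q$. There are at most two roots. Either $V(o)$ has no root, or it has one loop, whose relation in $X$ is $\tau:2p\to q+ko$.

In cases (I)–(III), exactly one root $\sigma$ has $o\in U(\sigma)$.

**(I) $\sigma$ is a loop.**

*(a) $V(o)$ has no root.* Then $\sigma$ is $2o\to p+q$, and all three vertices are closed. If $p,q$ have weight 0, we get a quadric. Otherwise their nodes are attached to the support as in (2), and they lie in different components of $S\setminus S_o$. So $\alpha+\alpha'$ gives a Grassmannian under $GL_a\times GL_b$. The loop $D_3$ gives $\mathbb S_5$ or $\mathbb S_6$, under $GL_5$ or $GL_6$. The loop $D_4$ gives $E_6/P_1$ under $Spin_{10}\times\mathbb C^*$.

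*(b) $\tau$ exists and $k=0$.* Then $\sigma$ is $2o\to q$, and $p$ is closed. If $q$ has weight 0, we get a quadric. Otherwise both loops are as in (2). If one has type $D_3$ or $D_4$, deleting the head of the other must leave nothing else attached to the node of $q$. So the other is $\alpha+\alpha'$. Thus $S$ is $D_n\times A_1^2$, $A_5\times A_1$ or $D_6\times A_1$. These give $\mathbb S_{n+2}$, $E_6/P_1$ and $E_7/P_7$.

*(c) $k>0$.* The right side of $\sigma$ is $p$, $2p$ or $p+q$, and $k=1$ in the last two cases. Apply Lemma 4, and attach the node of $q$, if there is one, according to (2).

| Right side of $\sigma$ | $k$ | Varieties |
|---|---|---|
| $p$ | 1 | projective spaces |
| $p$ | 2 | $Gr(2,N)$ for $SO_N$; $\mathbb S_{n+3}$ for $B_2\times B_n$; $E_6/P_1$ for $C_4$ |
| $p$ | 3 | Ruzzi's varieties for $G_2$ and $G_2\times G_2$ |
| $2p$ | 1 | $LG(n+2,2n+4)$ for $C_2\times C_n$; $Gr(4,2n)$ and $Gr(5,2n)$ for $C_n$ |
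| $p+q$, with $q$ of weight 0 | 1 | Ruzzi's four hyperplane sections |

In the row $2p$, the parity rule excludes $\mathfrak{so}_N$.

There remains the right side $p+q$ when $q$ has a node. This node is adjacent to both supports. For $A_2\times A_2$, it joins the two components and carries at most one further blank node, since $S$ has finite type. This gives $Y_{17}$ and $Y_{37}$. For $A_5$, it is attached to the shared blank node, giving $Y_{35}$.

**(II) $\sigma$ is an edge.**

If $\tau$ exists, Lemma 2(c) forces $\sigma:o+q\to p$ and $k\le2$. The degree equations give $d(q)=k-2\le0$, which is impossible.

So $\sigma$ is $o+p\to aq$. The vertex $p$ is closed, and $a\le2$. If $q$ has weight 0, we get a projective space or a quadric.

Otherwise $\sigma$ is a simple root. Indeed, for a longer edge, $V(o)$ and $V(p)$ would force the node of $q$ to be attached to both ends of the support. The possible simple roots are the nodes $\alpha$ of §3.1(1). We obtain the same varieties, with the factor $SL_2$ replaced by its maximal torus.

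**(III) $\sigma$ is an arrow $o\to t$.**

There is one special vertex $s$. In type $G_2$, the node of $s$ is isolated in $S\setminus S_o$ and pairs to $-1$ with $\sigma$. So $\tau$ cannot exist, and the pattern is disconnected. In the other types, $s\ne t$.

If $\tau$ exists and $s=q$, compare the table of arrows with (2). Only $\omega_2-\omega_1-\omega_4$ is possible, and it gives $Y_{26}$.

Otherwise $s$ lies on no right side. So $s$ is closed and $V(s)$ has no roots. This excludes $\omega_3-\omega_1$, and the arrows $\varepsilon_k$ of $B_n$ with $k>1$. The module $V(o)$ excludes the other two $F_4$ arrows. There are two remaining cases.

* $V(o)$ has no root. Then $\sigma$ is $\omega_2$ in $C_n$ or $\omega_1$ in $B_3$. These give $Gr(2,2n+1)$ and $\mathbb S_5$.
* The vertex $s$ heads $\tau$. The degree equation excludes $\tau=2\beta$. So $\tau$ is $\beta+\alpha'$ in $C_n\times A_1$, or the spin loop in $B_4$. These give a symplectic Grassmannian of $\mathbb C^{2n+2}$ and $F_4/P_4$.

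**(IV) Two roots have $o\in U(\sigma)$.** Then $V(o)$ has no root.

Suppose first that $o$ heads both. If they are edges, they are $o+p\to2q$ and $o+q\to2p$. The coefficients 2 exclude type b, so $\Sigma=S=A_2$ and $X=G_2/P_2$. Otherwise Lemma 2(a) gives $S=B_3$ with vertices $[1],[2],[3]$, and $X=OG(2,9)$.

Now suppose that $o$ heads $\sigma$ and is special for an arrow $\gamma$ with head $p$. By Lemma 2(b), $p$ lies on the right of $\sigma$.

* *Type $G_2$.* The equality $\langle\alpha_1^\vee,\gamma\rangle=-1$ forces $\sigma=\alpha_1:o+q\to p$. But $\gamma$ is $p\to o$ or $p\to q$, which contradicts the degrees.

In all other types, $\gamma$ is $p\to aq$. Thus $q$ is not special and $o$ is not of type a.

* *Type $F_4$.* The module $V(o)$ allows only $\gamma=\omega_1-\omega_4$. Since $\alpha_2$ is blank, $\sigma=\omega_3-\omega_1$. This gives $E_6/P_3$.
* *Type $B_n$, $n\ge3$.* The module $V(o)$ forces $\gamma=\varepsilon_1$, so $\sigma$ is the spin loop and $n=4$. Either $\sigma$ is $2o\to p$ with $a=1,2$, or it is $2o\to p+q$. We get $\mathbb P^{15}$, $Q^{15}$ and $F_4/P_4$.
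* *Type $C_n$.* If $\sigma$ were an edge, the relations would be $o+q\to p$ and $p\to q$, which is impossible. By the parity rule, $\sigma=\beta+\alpha'$, and $\alpha'$ is isolated. The same three possibilities give a projective space, a quadric and a symplectic Grassmannian.

This proves Theorem B. ∎

## 4. Large rank: proof of Theorem A

Assume that $X$ has rank $r>60$ and is not a projective space. Horospherical varieties of rank at least two are projective spaces by [P, §1.2.1]. So $\Sigma\neq\emptyset$, and the pattern is connected by Lemma 3.

### 4.1 A largest factor

Let $o$ be closed. Call a root **extra** if $o\in U(\sigma)$. By Lemma 2, there are at most six extra roots. For a root $\tau$ of $V(o)$, put $k(\tau)=-c(o,\tau)\ge0$, and call $\tau$ **defective** if $k(\tau)>0$.

Given a partner $x$, call an extra root **common** if $x\in U(\sigma)$, and **private** otherwise. Private roots are roots of $V(x)$. A common root is one of the following:

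* the edge with heads $o,x$;
* an arrow headed by $o$ or $x$;
* an arrow whose special node is that edge.

By Lemma 2(b), their right sides have degree at most 2. Together they involve at most four vertices besides $o$ and $x$.

Choose a closed vertex $o$ and a factor $F$ of $V(o)$ so that the number of vertices $|F|$ is as large as possible.

**Lemma 5.** *We have $|F|\ge11$, and every partner of $o$ lies in $F$.*

*Proof.* Suppose $|F|\le10$. If $o$ has no partner, then $V(o)$ has at most six factors by Lemma 1(c). If $o$ has a partner $x$, connectedness shows that the vertices are covered by the factor of $x$ in $V(o)$, the factor of $o$ in $V(x)$, and at most four other factors. In both cases $r\le60$, a contradiction.

Now let $x\notin F$ be a partner. By maximality, $F$ is also a factor of $V(x)$. So its roots involve no outside vertex, $d\ge m$ on $F$, and only common roots can connect $F$ to the rest.

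Let $\sigma$ be a common root involving $F$. A vertex of $F$ on its right has degree at most 2, so it is active and $\sigma$ is linked to a root of $F$. By (1), $U(\sigma)$ therefore meets $F$ in all cases. So $\sigma$ is an arrow whose special node $\beta$ has type a. By Lemma 2(b), the edge $\beta$ also involves $F$. This edge has $o$ or $x$ as a head, so it must be common. But we have just shown that such a common root is an arrow. ∎

Let $R$ be the union of the other factors of $V(o)$. Functions defined on $F$ or $R$ are extended by zero. We use two consequences of Lemma 5.

**(★)** *$R$ is empty if no extra root involves it. It is also empty if every extra root has a vertex of $F$ on its right and no head in $F$.*

Otherwise $-m|_R$, or $Km|_F-m|_R$ with $K\gg0$, would contradict Lemmas 1(b) and 5.

For a partner $x$, let $F_x$ be the large component left after deleting $x$ from $F$. It omits only $x$, and also $x_1$ when $x=x_2$. Apply (F4) to the factor of $V(x)$ containing $F_x$, using that $o$ is linear in $V(x)$. This gives the following alternative.

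**(†)** *Either no private root involves $F_x$ and no root of $F_x$ is defective, or the private roots are exactly those in one of the four lines below.* Here $x_i'$ is the numbering of $F_x$, and multiples of $x$ on the right are omitted.

* (A0) $2o\to x_1'$, with $F_x$ of type J.
* (A1) $o+x_1'\to x_2'$, with $F_x$ of type M.
* (A2) $o+u\to x_1'$ and $o+x_1'\to u+x_2'$, with $u\notin F_x$ and $F_x$ not of type J.
* (A3) $o+x_{2s}'\to x_{2s-1}'$, with $F_x$ of type M and of length $2s$ or $2s+1$.

Write $k_i=k(\tau_i)$. To *raise $z$* means to give $z$ a sufficiently large value.

### 4.2 $F$ has type J

The table of arrows shows that no arrow has its head or its special node in the diagram of $F$. Its right side would need a weight that no vertex of $F$ has. By Lemma 2(a), $U(\sigma)$ can therefore meet $F$ only if there is an edge with heads $o,z$. In that case $\tau_{\ell-1}$ is defective, by Lemma 2(c).

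*Some root of $F$ is defective.* Otherwise, extra roots could involve $F$ only through $z$ on a right side, and by connectedness one of them does. The function $-m|_F$ with $z$ raised makes $x_1$ a partner. This contradicts (†).

If there are no extra roots, then $R=\emptyset$ and $x_1$ is a partner. By (†), only $\tau_1$ is defective. Since $d(x_1)=1$, we get $k_1=1$. Call this pattern $\hat J$.

Otherwise every extra root is linked to every defective root. At most one extra root is a loop, and a non-loop is linked by a multiple bond. The $\tau_i$ form a long string in a diagram of finite type. So there is exactly one extra root $\sigma$ and exactly one defective root $\tau_i$.

Suppose that $\sigma$ has heads $o,z$. By (†) there is no partner, so $R=\emptyset$ by Lemma 1(c). Then $\sigma$ is $o+z\to x_{\ell-1}$ and $k_{\ell-1}=1$. Degrees give $\ell d(x_1)=(\ell-1)d(x_1)$, which is impossible.

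So (★) gives $R=\emptyset$, and $\sigma$ is a loop. Its right side does not contain $z$. Otherwise $-m|_F$ with $z$ raised would again contradict (†). Since $d(x_i)=i\,d(x_1)\le2$, four possibilities remain.

| $\sigma$ | Defect | Pattern |
|---|---|---|
| $2o\to x_1$ | $k_1=1$ | J |
| $2o\to x_1$ | $k_1=2$ | $J^B$ |
| $2o\to2x_1$ | $k_1=1$ | $J^C$ |
| $2o\to x_2$ | $k_2=1$ | $J^D$ |

### 4.3 $F$ has type M, N or N′

Here $\ell\ge10$. Let $\Pi$ be the path of edges through $x_1,\dots,x_{\ell-1}$, followed by $w$ in type N′. Let $e$ be the grading of $F$ equal to 1 on $x_2$ and to 0 on the other linear vertex.

The degree equations read $d(x_{i+2})-d(x_i)=d(x_2)-k_1-\dots-k_i$. Together with (1), they give the following facts.

**(i)** If $k_1=\dots=k_{j-1}=0$, then $d(x_i)\ge\lceil i/2\rceil$ for $i\le j+1$.

**(ii)** If $d(x_2)=1$, then $k_1+k_2+k_3\le1$. Otherwise $d(x_8)\le0$.

**(iii)** Let $o+y\to\nu$ be an extra edge and $\tau$ a root of $F$. If $y$ heads $\tau$, then $k(\tau)\ge1$ and the other head lies in $\nu$. It occurs there exactly once if and only if $k(\tau)=1$. If $y$ does not head $\tau$, then $\nu$ contains a head of $\tau$ if and only if $\tau$ is defective or has $y$ on its right.

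**(iv)** The odd $\tau_i$ form a string of linked roots. So do the even $\tau_i$ together with $\tau_*$. No extra root is linked to two roots of the same string.

**Lemma 6.** *Suppose that there is an extra edge $\sigma$ with heads $o,x_1$, and that no other extra root has a head in $F$. In types N and N′, suppose also that $\tau_*$ is not defective and $w$ is not a partner. Then $R=\emptyset$.*

*Proof.* The root $\sigma$ has $x_2$ on its right. Any other root headed by $o$ has $x_1$ on its right, by Lemma 2. An arrow with special node in $S_o$ is linked to $\tau_1$ or $\tau_2$ by (1), so it has some $x_i$ on its right. No extra root has $w$ on its right, since $\tau_*$ is not defective.

Take the grading of $F$ with values $K,K^2$ at $x_1,x_2$, and take $-m$ on $R$. For $K\gg0$ this function is monotone, and it is positive on all partners. By Lemma 1(b) it takes no negative value, so $R=\emptyset$. ∎

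We now distinguish four exhaustive cases.

#### Case 1. No set $U(\sigma)$, for $\sigma$ extra, meets $F$.

The first alternative of (†) holds for every partner. Some root of $F$ is defective, by the same argument as in §4.2.

If there are no extra roots, then $R=\emptyset$ and both linear vertices are partners. By (†), both head every defective root. So $F$ has type M, only $\tau_1$ is defective, and $k_1=1$. Call this pattern $\hat M$.

Otherwise (★) gives $R=\emptyset$. So the only extra root is a loop, and there is a partner by Lemma 1(c). By Lemma 2(c), the right side of the loop consists of heads of one edge. It cannot contain $x_2$: by (†) that vertex would be the partner, while $k_1,k_2>0$, contrary to (ii). So the right side is $2x_1$ or $2w$.

A grading vanishing on this vertex makes $x_2$ a partner. Then $2w$ contradicts (†). The right side $2x_1$ gives $V(x_2)$ a two-vertex factor $2o\to2x_1$, contrary to (F4).

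#### Case 2. There are at least two extra edges, and one has a head in $F$.

Suppose there are three edges, or two linked ones. Their right sides then consist only of their own heads, by Lemma 2(d). By (iii), none of these heads lies on $\Pi$. It follows from (iii) again that none is $z$ or $x_\ell$, and then that none is $w$. This is a contradiction.

So there are two unlinked edges as in (3). The sum $\mu+\mu'$ has at most two terms. By (i) and (iii):

> (∗) If the first defective $\tau_j$ has neither $y$ nor $y'$ as a head, then $\mu,\mu'\in\{x_1,x_2\}$.

If neither $y$ nor $y'$ lies on $\Pi$, then (iii) puts some $x_i$ with $i\ge\ell-2$ in $\mu+\mu'$. This contradicts (i) and (∗). So let $y$ be the first of the two on $\Pi$.

**Claim: $y=x_1$.** Otherwise its predecessor $x_j$ lies in $\mu$, and $j\le4$ by (i) and (∗). The successor of $y$ also lies in $\mu+\mu'$, unless it is $y'$, in which case the successor of $y'$ does. So these two vertices make up $\mu+\mu'$ and have degree 1. By (∗), no root before $\tau_j$ is defective. Hence $j\le2$.

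The case $j=2$ contradicts (ii). If $j=1$, then $k_1=1$ and $d(x_3)=d(x_2)$. If $y'\ne x_3$, this common degree is 1, contradicting (ii). If $y'=x_3$, then $k_2=1$ and $1=d(x_4)=2d(x_2)-2$, which is impossible. This proves the claim.

No arrow has its head in $F$. Indeed, its special node would be the short node of a diagram $B_n$, and would be one of $\sigma,\sigma'$. Then $x_1$ would have type a, so all $\tau_i$ would be simple roots. Both $\sigma$ and $\sigma'$ are linked to some $\tau_i$, whereas the node adjacent to the special node is not of type a.

We now locate $y'$.

* **$y'=x_2$.** Then $k_1=1$ and $k_2\ge1$, so $d(x_2)\ge2$. Also $x_3\in\mu'$, so $d(x_1)+d(x_2)-1\le2$. This forces
$$o+x_1\to x_2,\qquad o+x_2\to x_1+x_3,\qquad k_1=k_2=1,$$
with no other extra roots or defects. By (★), $R=\emptyset$. The pattern is symmetric in $o$ and $x_1$, so $o$ has a partner. It is not $x_2$, which has degree 2, and it is not $w$, by (†). Thus $F$ has type M. Call this pattern $M^B$.

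* **$y'$ is another vertex of $\Pi$.** The edges then contain a cycle of length at least four. By Lemma 2(d), the sum of its relations has no positive coefficient. Having degree zero, this sum vanishes, contrary to linear independence.

* **$y'\in\{x_\ell,w\}$ in type N.** Then $\sigma$ is linked to $\tau_2$ and $\tau_*$, contrary to (iv).

* **$y'=z$.** Then $\mu=x_2$, and $\mu'$ is a head of $\tau_{\ell-2}$. By (ii) and (iii), only $\tau_1$ is defective, with $k_1=1$, and $\mu'$ heads no other root. So $F$ has type M and $\mu'=x_{\ell-1}$. By (iv) applied to $\sigma'$, the length $\ell$ is even. There are no arrows, and $R=\emptyset$.

  Reversing the sequence $z,o,x_1,\dots,x_{\ell-1}$ preserves the pattern, so $o$ has a partner. By (†), $\sigma'$ must be the only private root and must have the form (A3). The partner is therefore $x_1$, and $\ell-1$ is even. This is a contradiction.

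* **$y'\in R$.** Since $x_2\in\mu$, (iii) shows that $\tau_*$ is not defective. If $w$ were a partner, (A2) would give a factor of $V(w)$ larger than $F$. So Lemma 6 gives $R=\emptyset$, a contradiction.

#### Case 3. We are not in Case 2, and an arrow $\gamma$ has its special node or its head in the diagram of $F$.

**(a) The special node lies in the diagram of $F$.** Then $\gamma=\omega_j-\omega_{j-2}$ in $C_n$, and $o$ has weight $\omega_j$. This is the only extra root. Its relation is $o\to t$, where $t\in F$ has weight $\omega_{j-2}$ and degree 1. The defective roots are those containing $\alpha_{j-1}$.

By (i), $\alpha_{j-1}$ is an initial node of the diagram of $F$. In the tensor version, no vertex has the weight of a second node alone. So $F$ is exterior, $t=x_2$ and $k_1=1$. By (★), $R=\emptyset$.

A grading vanishing at $x_2$ makes the other linear vertex a partner. By (†), this vertex is not $w$. So $F$ has type M. Call this pattern $M^C$.

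**(b) The head $h$ lies in $F$.** We show that this is impossible. Here $\gamma=\omega_j-\omega_{j-1}$ in $B_n$, and $\alpha_n\in S_o$. The right side contains a vertex $t$ of weight $\omega_{j-1}$. By (F4), the pair $(h,t)$ is one of:

* $(x_1,x_2)$, in an exterior version;
* $(x_{\ell-1},x_{\ell-2})$, in exterior type M;
* $(z,x_{\ell-1})$, in tensor type M;
* $(w,x_{2s})$.

Unless $h=z$, the root $\tau=\alpha_{n-2}+\alpha_{n-1}$ belongs to $F$, and $\langle\alpha_n^\vee,\tau\rangle=-2$. All other roots of $F$ are orthogonal to $\alpha_n$.

Suppose that $o$ heads a loop. Then $h$ lies on its right. If $\tau$ exists, the parity rule excludes $2\alpha_n$. The loop $\alpha_n+\alpha'$ is also excluded, because $\langle\alpha'^\vee,\tau\rangle\ne-2$. If $h=z$, then $d(z)\le2$ forces a defective root in $F$, and Lemma 2(c) leaves no room for $z$ on the right.

So either $\gamma$ is the only extra root, or $\alpha_n$ is an edge $\sigma:o+y\to h+\cdots$. In the second case, $y$ lies on the right of no root of $F$ other than $\tau$. So $y\notin F$, or $(y,h)=(z,x_{\ell-1})$, or $(y,h)=(w,x_1)$. In all cases, no $\tau_i$ other than $\tau$ is defective.

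If $h=x_1$, then $k_1=2$, so $d(x_1)\ge d(x_2)\ge2$. Otherwise $d(h)\ge d(t)\ge4$ by (i).

A second extra edge would force $h=\mu=x_1$ and $\mu'=0$ in (3). This contradicts (iii), since $\tau_1$ is defective. So there are at most two extra roots.

If $y=w$, then $k(\tau_*)=1$ and $d(w)=1+d(x_1)-d(x_2)$. The right side of $\sigma$ contains $x_1+x_{2s}$. This gives $d(x_2)+d(x_{2s})\le2$, which is impossible.

In the remaining cases, $\gamma$ would be private and would involve $F_x$ for any partner $x$. By (†), there is no partner. Lemma 1(c) now gives $R=\emptyset$ and exactly two extra roots, so $y=z$. The relations $\gamma,\sigma,\tau$ are
$$x_{\ell-1}\to x_{\ell-2},\qquad o+z\to x_{\ell-1},\qquad x_{\ell-2}+x_{\ell-1}\to x_{\ell-3}+z+o.$$
They give $d(x_{\ell-1})=d(x_{\ell-3})$. But these degrees differ by $d(x_2)$, a contradiction.

#### Case 4. There is exactly one extra edge $\sigma$, with heads $o$ and $y\in F$, and no arrow as in Case 3.

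There is at most one other extra root. It is an arrow, and its existence forces $R\neq\emptyset$. So a partner exists by Lemma 1(c).

**Suppose that $y\in F_x$ for some partner $x$.** Then $\sigma$ is the only extra root, it has the form (A1) or (A3), and $R=\emptyset$. If $x\ne x_2$, then $-e$ is monotone. So $x_2$ is a partner in all cases, and $d(x_2)=1$.

In the form (A1), (ii) excludes $y=x_2$ and $y=x_3$. If $y=x_1$, then (†) at $x_2$ gives $\sigma:o+x_1\to x_2$, which contradicts the degrees.

In the form (A3), (†) at $x_2$ shows that $F$ has type M and that $\sigma$ is $o+x_{2s}\to x_{2s-1}+ax_2$. By (ii), $a=0$. The whole pattern is N or N′.

**Suppose that $y\notin F_x$ for every partner $x$.** The case $y=x=x_2$ contradicts (ii). The case $y=x=w$ gives $d(x_{2s})\le2$, contrary to (†) and (i). So $y=x_1$, and $w$ is not a partner. By (†) and Lemma 6, $R=\emptyset$. Write $\sigma:o+x_1\to x_2+\mu$.

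If $x_2$ were a partner, (†) and (ii) would give $\mu=0$, contradicting the degrees. So the only partner is $x_1$, and $F$ has type M.

If $\mu\neq0$, it is a single vertex and $d(x_2)=1$. This vertex is not $x_2$, by (ii). It is not another active vertex, by (iii) and (†). So $\mu=z$. But then $-e$ with $z$ raised makes $x_2$ a partner. Hence $\mu=0$, and the whole pattern is M.

### 4.4 Identification

In every surviving case $V(o)=F$. It remains to recover the diagram $S$.

**Patterns J, M, N, N′.** For J, Lemma 4 shows that the new loop has the same type as $\tau_1$. In the other patterns, the new root is an edge with heads $o,y$. It is a simple root if $y$ has type a or has weight 0 in $V(o)$. Otherwise its support runs from the node of $y$, through any following blank nodes, to the node of $o$. Its right side determines the adjacent nodes. In each case we obtain the datum of a module in (F4). So $X$ is a projective space by Lemma 3.

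**Patterns $\hat J$ and $\hat M$.** These have a symmetry exchanging $o$ and $z$, so $z$ is closed. The module $V(z)$ shows that $o$ has weight 0, or that its node is attached to the initial end in the way (F4) allows for a last vertex. The two ends are not joined, because $o$ is a one-vertex factor of $V(x_1)$.

**Patterns $J^B,J^C,J^D$.** Lemma 4 and the parity rule determine the diagram. In $J^D$, the exterior version cannot occur. A loop sharing a blank node with $\tau_2$ would also be linked to $\tau_1$ or $\tau_3$.

**Patterns $M^B,M^C$.** The diagram for $M^C$ was found in Case 3(a). For $M^B$, the exterior version would put a triangle in $S$. In the tensor version, (1) shows that $\sigma$ is a short node attached to $\tau_2$, and that $\sigma'$ is attached to $\tau_3$ by a simple bond.

The resulting data are realized by the following actions.

| Pattern | Actions |
|---|---|
| $\hat J$ | $GL_n$ on $LG(n,2n)$ or $\mathbb S_n$; $\ GL_a\times GL_b$ on $Gr(k,a+b)$ |
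| $\hat M$ | $GL_n$ on $\mathbb S_{n+1}$; $\ GL_a\times GL_b\times GL_1$ on $Gr(k,a+b+1)$ |
| $J^B$ | $SO_N$ on $Gr(k,N)$, $2k<N$; $\ SO_{2a+1}\times SO_{2b+1}$ on $\mathbb S_{a+b+1}$ |
| $J^C$ | $Sp_{2n}$ on $Gr(k,2n)$; $\ Sp_{2a}\times Sp_{2b}$ on $LG(a+b,2a+2b)$ |
| $J^D$ | $SO_{2k}$ on $Gr(k,2k)$; $\ SO_{2a}\times SO_{2b}$ on $\mathbb S_{a+b}$ |
| $M^B$ | $SO_{2a}\times SO_{2b+1}$ on $\mathbb S_{a+b+1}$ |
| $M^C$ | $Sp_{2n}\times GL_1$ on $Gr(k,2n+1)$ |

Indeed, each action has a closed orbit of subspaces adapted to the given decomposition or form, with normal module $F$. For example, this module is $(\mathbb C^a\otimes\mathbb C^b)\oplus\mathbb C^a$ in $M^B$, and $\Lambda^2\mathbb C^k\oplus\mathbb C^k$ in $M^C$. So each action is spherical of rank $|F|$ and occurs in our enumeration.

The enumeration has only one entry for each triple $(S,S_o,F)$. By (F1), $X$ is the corresponding variety. This proves Theorem A. ∎
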